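\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Lat}{\mathbf{L}}
\newcommand{\Bub}{\mathbf{Bub}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Bcal}{\mathcal{B}}
\DeclareMathOperator{\br}{br}

\title{A Dilworth Theorem for Semidistributive Extremal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~P.~Dilworth proved that the order dimension of a finite distributive lattice is the largest number of lower covers of an element. We prove that the order dimension of any semidistributive extremal lattice is bounded by a function of this number, regardless of the size of the lattice. In particular, for Hasse-regular semidistributive extremal lattices, the dimension is bounded in terms of the degree. Neither hypothesis can be dropped: no such bound holds for trim lattices, or for lattices constructable by interval doublings. Lastly, we show that the bounding function grows at least quadratically.
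\end{abstract}

\maketitle

\section{Introduction}

The \emph{order dimension} of a finite poset is the least number of chains into whose product it embeds. For distributive lattices, this global invariant can be read off locally. By Dilworth's theorem~\cite{dilworth}, it equals the \emph{breadth}, which in this case is the largest number of lower covers of an element.

Many lattices of algebraic combinatorics are not distributive, but share two properties with distributive lattices: they are \emph{semidistributive} and \emph{extremal}. Examples are the Tamari and Cambrian lattices and the lattices of torsion classes of representation-directed algebras~\cite{thomas-williams}. T.~McConville and H.~M\"uhle showed that the bubble lattices $\Bub(m,n)$, which generalize the Hochschild lattices, belong to this class too~\cite{bubble}. They proved that the diagram of $\Bub(m,n)$ is regular of degree $m+n$, and conjectured that its dimension is $m+n$, as Dilworth's formula would predict.

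The general problem behind this conjecture is whether the dimension of such lattices is controlled by their local structure. N.~Reading had raised a similar problem for simplicial hyperplane arrangements~\cite{reading}. A.~Segovia proved that the dimension of a semidistributive extremal lattice is the chromatic number of the complement of its Galois graph, and computed it for several families, including generalizations of the Hochschild lattice~\cite{segovia}. He asked whether dimension and degree agree for every Hasse-regular semidistributive lattice~\cite[Question~5.6]{segovia}. D.~Poliakova recently found counterexamples among the weak orders, which are not extremal. She asked, for simplicial arrangements, whether the dimension is at least bounded in terms of the rank~\cite{poliakova}.

Our main result settles the corresponding boundedness problem for all semidistributive extremal lattices, with no regularity assumption. To our knowledge, no such bound was known even for breadth two.

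\begin{theorem}\label{thm:main}
There is a function $f\colon\mathbb{N}\to\mathbb{N}$ such that every finite semidistributive extremal lattice $\Lat$ satisfies
\[
	k\leq\dim\Lat\leq f(k),
\]
where $k$ is the largest number of lower covers of an element of $\Lat$. In particular, if $\Lat$ is Hasse-regular of degree $k$, then $\dim\Lat\leq f(k)$.
\end{theorem}

In the language of dimension theory, these lattices form a \emph{dim-bounded} class: large dimension is always witnessed by a large standard example. See \cite{planarity,cliquewidth} for other results of this kind. Our second result shows that the two hypotheses are needed together, and that Dilworth's equality fails by more than a constant factor.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[\rm(i)]
	\item There are lattices of arbitrarily large dimension which are constructable by interval doublings, hence semidistributive, and in which every element has at most five lower covers.
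	\item There are lattices of arbitrarily large dimension which are trim, hence extremal, and in which every element has at most two lower covers.
	\item Every function $f$ as in Theorem~\ref{thm:main} satisfies $f(2)\geq5$ and $f(k)\geq\binom{k+1}{2}$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:factorizable}, we use the representation theorems of \cite{markowsky,rst} and Segovia's formula to turn Theorem~\ref{thm:main} into a coloring problem for a class of ordered graphs. This class contains all circle graphs and all interval filament graphs. Theorem~\ref{thm:main} therefore contains qualitative forms of the coloring theorems of A.~Gy\'arf\'as~\cite{gyarfas} and of T.~Krawczyk and B.~Walczak~\cite{krawczyk-walczak}. We then introduce a configuration of edges called a \emph{weave}. In Section~\ref{sec:cliques} we show that a large weave forces a large clique, and in Section~\ref{sec:coloring} we show that large chromatic number forces a large weave. The proof uses Ramsey's theorem repeatedly, so the resulting function $f$ is very large. Theorem~\ref{thm:sharp} is proven in Section~\ref{sec:sharp}.

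A weave is a complete interval minor with additional non-adjacency conditions. Without these conditions, it is known to be unavoidable in ordered graphs of large chromatic number~\cite{interval-minors}. M.~Bria\'nski, J.~Davies and B.~Walczak have announced that ordered graphs excluding a fixed induced ordered matching are $\chi$-bounded; see \cite[Section~1.6]{tomon}. That statement could replace Section~\ref{sec:coloring}. We know of no published proof, and we do not use it.

\section{Preliminaries}

\subsection{Lattices}

All lattices in this article are finite and have at least two elements. A lattice $\Lat$ is \defn{meet semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge y=x\wedge(y\vee z)$. It is \defn{semidistributive} if both $\Lat$ and its dual are meet semidistributive. We write $j_*$ for the unique lower cover of a join-irreducible element $j$.

\begin{theorem}[{\cite[Theorem~2.56]{free}}]\label{thm:kappa}
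A finite lattice is meet semidistributive if and only if, for every join-irreducible $j$, the set $\{x\mid x\wedge j=j_*\}$ has a greatest element $\kappa(j)$.
\end{theorem}

A lattice of length $N$ has at least $N$ join-irreducible and at least $N$ meet-irreducible elements. It is \defn{extremal} if both numbers equal $N$. An element $x$ is \defn{left modular} if there are no $y<z$ with $x\wedge y=x\wedge z$ and $x\vee y=x\vee z$; see \cite{liu-sagan} for equivalent definitions. An extremal lattice is \defn{trim} if some chain of maximum length consists of left-modular elements. A lattice is \defn{Hasse-regular} of degree $k$ if its undirected diagram is a $k$-regular graph.

To \defn{double} an interval $I$ of $\Lat$, we replace each $x\in I$ by a lower and an upper copy. Elements are compared as before, except that an upper copy is never below a lower copy. The result is a lattice, and forgetting the copies is a surjective lattice homomorphism onto $\Lat$. A lattice is \defn{constructable by interval doublings} if it arises from a single point by such steps. Distributive lattices have this property, and it implies semidistributivity~\cite{day}.

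The \defn{breadth} $\br\Lat$ is the largest size of a set $X\subseteq\Lat$ such that no proper subset of $X$ has join $\bigvee X$.

\begin{lemma}\label{lem:breadth}
Some element of $\Lat$ has at least $\br\Lat$ lower covers.
\end{lemma}
\begin{proof}
Let $X$ be as in the definition. For $x\in X$, choose a lower cover of $\bigvee X$ above $\bigvee(X\setminus\{x\})$. These covers are distinct, since none of them is above all of $X$.
\end{proof}

We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$. The next bound is standard; see \cite{felsner-trotter}.

\begin{lemma}\label{lem:lower}
Suppose that each vertex $v$ of a graph $G$ is assigned elements $x_v\not\leq y_v$ of $\Lat$, and that $x_u\leq y_v$ whenever $u$ and $v$ are adjacent. Then $\dim\Lat\geq\chi(G)$.
\end{lemma}
\begin{proof}
Embed $\Lat$ into a product of chains, and color $v$ by a coordinate in which $x_v$ exceeds $y_v$. If adjacent vertices $u,v$ had the same color, then $y_u<x_u\leq y_v<x_v\leq y_u$ would hold in that coordinate.
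\end{proof}

\subsection{Ordered Graphs}

An \defn{ordered graph} is a finite simple graph whose vertices are integers. We write $u\sim v$ if $u$ and $v$ are adjacent; in particular $v\not\sim v$. The sets of smaller and of larger neighbors of $v$ are $N^-(v)$ and $N^+(v)$. In this context, an \defn{interval} is a set of consecutive integers. Edges are written $ab$ with $a<b$, and the \defn{span} of $ab$ is $[a,b]$. We say that $X$ lies \defn{before} $Y$, and $Y$ \defn{after} $X$, if every element of $X$ is smaller than every element of $Y$.

Subgraphs need not be induced. We write $H[X]$ for the subgraph of $H$ induced by its vertices in $X$. We use the following facts freely.
\begin{itemize}
	\item If the edge set of $H$ is the union of those of $H_1$ and $H_2$, then $\chi(H)\leq\chi(H_1)\chi(H_2)$.
	\item If the vertices of $H$ are split into $r$ classes, then some class $X$ has $\chi(H[X])\geq\chi(H)/r$.
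	\item If $\chi(H)\geq c+c'$, then the vertices of $H$ split into an initial segment inducing chromatic number $c$ and a final segment inducing chromatic number at least $c'$.
\end{itemize}

\section{Factorizable Graphs}\label{sec:factorizable}

Let $G$ be an ordered graph, and let $d\leq b$ be non-adjacent vertices. We write
\begin{align*}
	b\onto d&\quad\text{if every neighbor of $b$ smaller than $d$ is adjacent to $d$},\\
	b\into d&\quad\text{if every neighbor of $d$ larger than $b$ is adjacent to $b$}.
\end{align*}
Thus each of the two symbols includes the conditions $d\leq b$ and $d\not\sim b$. Both relations are reflexive and transitive, and reversing the order of $G$ exchanges their roles. A \defn{factor} of the pair $(d,b)$ is a vertex $g$ with $b\onto g\into d$; it satisfies $d\leq g\leq b$. We call $G$ \defn{factorizable} if every pair $d\leq b$ of non-adjacent vertices has a factor.

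The notation is that of \cite{rst}. It is modeled on modules, where adjacency means that there are no nonzero homomorphisms in either direction, and a factor is the image of a homomorphism.

Let $\Lat$ be semidistributive and extremal, with a chain $c_0<c_1<\cdots<c_N$ of maximum length. For each $b\in[1,N]$, exactly one join-irreducible element $j_b$ is below $c_b$ but not below $c_{b-1}$. Put $m_b=\kappa(j_b)$. Since $(j_b)_*$ is a join of other join-irreducibles below $c_b$, we have $c_{b-1}\wedge j_b=(j_b)_*$, and so $c_{b-1}\leq m_b$. Hence
\begin{equation}\label{eq:triangular}
	j_b\not\leq m_b,\qquad\text{and}\qquad j_d\leq m_b\quad\text{for all }d<b.
\end{equation}
Let $G(\Lat)$ be the ordered graph on $[1,N]$ in which $d<b$ are adjacent if $j_b\leq m_d$. This is the complement of the Galois graph of $\Lat$.

The next two propositions are known in other terminology, and we include their short proofs. In Proposition~\ref{prop:dictionary}, part~(i) comes from \cite{rst}, part~(ii) from \cite{barnard,thomas-williams}, and part~(iii) is Segovia's formula~\cite{segovia}.

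\begin{proposition}\label{prop:dictionary}
Let $\Lat$ be semidistributive and extremal, and let $G=G(\Lat)$.
\begin{enumerate}[\rm(i)]
	\item $G$ is factorizable.
	\item $\omega(G)=\br\Lat$, and this is the largest number of lower covers of an element.
	\item $\chi(G)=\dim\Lat$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $x\not\leq y$. An element which is minimal among those below $x$ and not below $y$ is join-irreducible. We thus find $g$ with
\begin{equation}\label{eq:separate}
	j_g\leq x\qquad\text{and}\qquad(j_g)_*\leq y\leq m_g.
\end{equation}

(i) Let $d\leq b$ be non-adjacent, so that $j_b\not\leq m_d$. By \eqref{eq:separate}, there is $g$ with $j_g\leq j_b$ and $m_d\leq m_g$. Then $j_b\not\leq m_g$ and $j_g\not\leq m_d$. Hence $d\leq g\leq b$, and $g$ is adjacent to neither $b$ nor $d$. If $a<g$ is adjacent to $b$, then $j_g\leq j_b\leq m_a$, so $a\sim g$. If $v>g$ is adjacent to $d$, then $j_v\leq m_d\leq m_g$, so $v\sim g$.

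(ii) If $C$ is a clique and $b\in C$, then $m_b$ is above $j_d$ for all $d\in C\setminus\{b\}$, but not above $j_b$. Thus $\omega(G)\leq\br\Lat$. By Lemma~\ref{lem:breadth}, it remains to find a clique of size $k$ when some $x$ has distinct lower covers $y_1,\ldots,y_k$. Apply \eqref{eq:separate} to $x\not\leq y_i$ to obtain $g_i$. For $l\neq i$ we have $y_i\vee j_{g_i}=x=y_i\vee y_l$, so $y_i\vee(j_{g_i}\wedge y_l)=x$ by semidistributivity. Since $(j_{g_i})_*\leq y_i$, this forces $j_{g_i}\leq y_l\leq m_{g_l}$. So the $g_i$ are distinct and pairwise adjacent.

(iii) Lemma~\ref{lem:lower}, applied to the pairs $j_b\not\leq m_b$, gives $\dim\Lat\geq\chi(G)$. Conversely, for each class $A$ of a proper coloring, put $\varphi_A(x)=\min\{d\in A\mid x\leq m_d\}$, where $\min\emptyset=\infty$. These maps preserve order. If $x\not\leq y$, take $g$ as in \eqref{eq:separate} and let $A$ be its class. Then $\varphi_A(y)\leq g$, while $\varphi_A(x)>g$, because $j_g\not\leq m_d$ for all $d\in A$ with $d\leq g$. So the maps $\varphi_A$ embed $\Lat$ into a product of chains.
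\end{proof}

\begin{example}
By \cite[Section~4.5]{bubble}, the Galois graph of $\Bub(m,n)$ has vertices $x_s$, $y_t$ and $(x_s,y_t)$ for $s\in[1,m]$ and $t\in[1,n]$, and any two vertices involving the same $y_t$ are joined by an arrow. Its complement is therefore $(m+n)$-colorable. Hence Segovia's formula gives the value $\dim\Bub(m,n)=m+n$ conjectured in \cite{bubble}.
\end{example}

Conversely, let $G$ be an ordered graph on $[1,N]$, and put $M_d=[1,d)\cup N^+(d)$. Let $\Lat(G)$ be the lattice of all intersections of the sets $M_d$, including $[1,N]$, ordered by inclusion.

\begin{proposition}[\cite{markowsky,rst}]\label{prop:converse}
The lattice $\Lat(G)$ is extremal, the initial segments of $[1,N]$ form a chain of maximum length, and $\dim\Lat(G)\geq\chi(G)$. If $G$ is factorizable, then $\Lat(G)$ is semidistributive and $G(\Lat(G))=G$.
\end{proposition}
\begin{proof}
We have $[1,b]=\bigcap_{d>b}M_d$, so $\Lat(G)$ has length $N$. The least element containing $b$ is $J_b=\{g\mid b\onto g\}$. Every join-irreducible is some $J_b$ and every meet-irreducible is some $M_d$, so $\Lat(G)$ is extremal. Since $J_b\subseteq M_d$ if and only if $b\in M_d$, Lemma~\ref{lem:lower} gives the bound on the dimension.

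Now let $G$ be factorizable. The lower cover of $J_b$ is $J_b\setminus\{b\}=J_b\cap M_b$. Suppose that $X\in\Lat(G)$ satisfies $X\cap J_b=J_b\setminus\{b\}$. Then $X\subseteq M_d$ for some $d$ with $b\notin M_d$. A factor of $(d,b)$ lies in $J_b\setminus M_d$, so it equals $b$. Thus $b\into d$, which gives $X\subseteq M_d\subseteq M_b$. Hence $\kappa(J_b)=M_b$, and $\Lat(G)$ is meet semidistributive by Theorem~\ref{thm:kappa}. Reversing the order of $G$ transposes the relation $b\in M_d$, and so dualizes $\Lat(G)$. Therefore $\Lat(G)$ is semidistributive, and its graph is $G$.
\end{proof}

Theorem~\ref{thm:main} is thus equivalent to the following statement.

\begin{theorem}\label{thm:graphs}
For every $k\geq0$ there is a number $f(k)$ such that every factorizable graph $G$ with $\omega(G)\leq k$ satisfies $\chi(G)\leq f(k)$.
\end{theorem}

We need some terminology for sets of vertices. A set $U$ is \defn{closed} if it contains every factor of every pair of its elements. A closed set in a factorizable graph induces a factorizable graph. A set $Q$ is a \defn{row} if $b\in Q$ and $b\onto g$ imply $g\in Q$. A set $S$ is a \defn{column} if $d\in S$ and $g\into d$ imply $g\in S$. For instance,
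\[
	Q(b)=\{g\mid b\onto g\}\qquad\text{and}\qquad S(a)=\{g\mid g\into a\}
\]
are a row and a column. Unions of rows are rows, and unions of columns are columns. It is immediate from the definitions that the following sets are closed: rows, columns, the vertices in an interval, the sets $N^-(v)$ and $N^+(v)$, and intersections of closed sets.

\begin{lemma}\label{lem:edge}
Let $ab$ be an edge. If $u\in S(a)$, $v\in Q(b)$ and $u<v$, then $u\sim v$.
\end{lemma}
\begin{proof}
We have $u<v\leq b$. From $u\into a$ we get $u\sim b$, and then $b\onto v$ gives $u\sim v$.
\end{proof}

\section{Weaves Force Large Cliques}\label{sec:cliques}

Throughout this section $G$ is factorizable, and the relations $\onto$ and $\into$ are those of $G$. None of the constants depends on $G$.

\subsection{Grids}

We first show that if many rows meet many columns, then some vertex is shared by many rows or by many columns.

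\begin{lemma}\label{lem:grid}
For all $w\geq0$ and $p\geq1$ there is $K=K(w,p)\geq1$ with the following property. Let $U$ be closed with $\omega(G[U])\leq w$. Let $Q_1,\ldots,Q_K$ be rows and $S_1,\ldots,S_K$ be columns such that $U\cap Q_i\cap S_l\neq\emptyset$ for all $i,l$. Then some vertex of $U$ lies in $Q_i$ for at least $p$ indices $i$, or in $S_l$ for at least $p$ indices $l$.
\end{lemma}
\begin{proof}
We use induction on $w$. If $w=0$, then $U$ is empty and $K=1$ works. For $w\geq1$, put
\[
	c=K(w-1,p)+p,\qquad n=3c\cdot8^c,\qquad K=(c+1)^2n+2c.
\]
Assume that every vertex of $U$ lies in fewer than $p$ rows and in fewer than $p$ columns. In this proof we consider only vertices of $U$, and we identify rows and columns with their indices. We say that $(i,l)$ \emph{occurs} in an interval $J$ if $Q_i\cap S_l$ has a vertex in $J$. A product $A\times B$ is a \emph{grid} in $J$ if all of its pairs occur in $J$.

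\medskip

\underline{Claim}: Let $A\times B$ be a grid in $J$.
\begin{enumerate}[(a)]
	\item If $|B|\geq c$ and the column $l$ has a vertex before $J$, then $(i,l)$ occurs in $J$ for all but fewer than $c$ rows $i\in A$.
	\item If $|A|\geq c$ and the row $i$ has a vertex after $J$, then $(i,l)$ occurs in $J$ for all but fewer than $c$ columns $l\in B$.
\end{enumerate}

By symmetry it suffices to prove (a). Suppose that there are $c$ exceptional rows, and let $e$ be the last vertex of $S_l$ before $J$. At least $K(w-1,p)$ exceptional rows do not contain $e$. Let $i$ be one of them and let $v\in Q_i\cap J$. If $e\not\sim v$, then a factor of $(e,v)$ lies in $U\cap Q_i\cap S_l\cap[e,v]$. It is not in $J$, since $i$ is exceptional. So it equals $e$, which contradicts $e\notin Q_i$. Hence $e\sim v$.

These rows therefore meet all columns of $B$ inside the closed set $U\cap N^+(e)$, whose clique number is at most $w-1$. By induction, this contradicts our assumption. The claim is proven.

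\medskip

We next find a large grid to which both parts of the claim apply. Let $B_1$ consist of $(c+1)n$ columns whose first vertices are as small as possible, and let $u$ be the largest of these first vertices. Fewer than $p$ columns contain $u$, so at least $c$ columns lie entirely after $u$. Together with all rows, they form a grid in $(u,\infty)$. We apply (a) to each column of $B_1$ and discard the exceptional rows. This leaves a set $A_1$ of at least $n+2c$ rows such that $A_1\times B_1$ is a grid in $(u,\infty)$.

Let $A_2$ consist of $n$ rows of $A_1$ whose last vertices are as large as possible, and let $u'$ be the smallest of these last vertices. At least $c$ rows of $A_1$ lie entirely before $u'$, and they form a grid with $B_1$ in $(u,u')$. Applying (b) to each row of $A_2$, we find a set $B_2\subseteq B_1$ of $n$ columns such that $A_2\times B_2$ is a grid in $(u,u')$. Every column of $B_2$ has a vertex before this interval, and every row of $A_2$ has a vertex after it.

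Finally, let $J\subseteq(u,u')$ be a minimal interval containing a grid with $c$ rows from $A_2$ and $2c$ columns from $B_2$. By (b), every row of $A_2$ occurs in $J$ with at least $c$ of these $2c$ columns. Since $n\geq3c\cdot2^{2c}$, there is a grid in $J$ with $3c$ rows from $A_2$ and $c$ columns. By (a), every column of $B_2$ occurs in $J$ with at least $2c$ of these $3c$ rows. Since $n\geq2c\cdot2^{3c}$, there is a grid in $J$ with $2c$ rows from $A_2$ and $2c$ columns from $B_2$. The first vertex of $J$ lies in fewer than $p\leq c$ rows. After deleting this vertex from $J$, we still have a grid with $c$ rows and $2c$ columns. This contradicts the minimality of $J$.
\end{proof}

\subsection{Staircases}

A \defn{staircase} of length $m$ in a set $U$ consists of edges $a_1b_1,\ldots,a_mb_m$ of $G$ and integers $t_0<t_1<\cdots<t_m$ such that the set
\[
	E(i,l)=U\cap Q(b_i)\cap S(a_l)
\]
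meets $(t_{i-1},t_i]$ whenever $i<l$. The edges themselves need not lie in $U$. Any indices $i_0<i_1<\cdots<i_r$ determine a staircase of length $r$, with the edges numbered $i_1,\ldots,i_r$ and the integers $t_{i_0},\ldots,t_{i_r}$.

\begin{lemma}\label{lem:staircase}
For every $w\geq0$ there is $\ell(w)\geq2$ such that no closed set $U$ with $\omega(G[U])\leq w$ has a staircase of length $\ell(w)$.
\end{lemma}
\begin{proof}
We may take $\ell(0)=2$. Let $w\geq1$, and put $p=\ell(w-1)$ and $K=K(w,p)$. Consider a very long staircase in $U$. Call a quadruple of indices $s<s'<i<l$ \emph{early} if $E(i,l)$ meets $(t_s,t_{s'}]$. By Ramsey's theorem, we may pass to a staircase of length $p+2K$ in which either all quadruples are early or none is.

Let $A=[p+1,p+K]$ and $B=[p+K+1,p+2K]$. Consider the rows $Q_i=Q(b_i)\cap(-\infty,t_i]$ for $i\in A$, the columns $S_l=S(a_l)$ for $l\in B$, and the closed set
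\[
	U'=U\cap(t_p,t_{p+K}]\cap\bigcup_{i\in A}Q_i\cap\bigcup_{l\in B}S_l.
\]
Each $Q_i$ meets each $S_l$ in $U'$. Lemma~\ref{lem:grid} provides a vertex $g\in U'$, and there are two cases.

(i) Suppose that $g\in S_l$ for all $l$ in a set $B'\subseteq B$ of size $p$. Let $i<l$ be in $B'$. Every vertex of $E(i,l)\cap(t_{i-1},t_i]$ lies in $Q(b_i)$ and after $g\in S(a_i)$, so it is adjacent to $g$ by Lemma~\ref{lem:edge}. Hence the edges indexed by $B'$ form a staircase of length $p$ in $U\cap N^+(g)$.

(ii) Suppose that $g\in Q_i$ for all $i$ in a set $A'\subseteq A$ of size $p$. Then $g\in(t_{s-1},t_s]$ for some $s\leq\min A'$, and $g\in S_l$ for some $l\in B$. Since $p\geq2$, we have $s<\max A'$, and $(s-1,s,\max A',l)$ is an early quadruple. So all quadruples are early. In particular, for $i<l$ in $A'$, the set $E(i,l)$ meets each of $(t_0,t_1],\ldots,(t_{p-1},t_p]$. Its vertices in these intervals lie in $S(a_l)$ and before $g\in Q(b_l)$, so they are adjacent to $g$. Hence the edges indexed by $A'$, together with $t_0,\ldots,t_p$, form a staircase of length $p$ in $U\cap N^-(g)$.

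In both cases we have a staircase of length $\ell(w-1)$ in a closed set of clique number at most $w-1$, a contradiction.
\end{proof}

\subsection{Weaves}

A \defn{weave} of order $m$ consists of intervals $I_1,\ldots,I_m$, each lying before the next, and edges $a_{st}b_{st}$ for $1\leq s<t\leq m$ with $a_{st}\in I_s$ and $b_{st}\in I_t$, such that
\[
	a_{s't'}\not\sim b_{st}\qquad\text{whenever }s<s'<t<t'.
\]
In other words, the two inner ends of crossing edges are non-adjacent. This notion is invariant under reversing the order. Any subset of the intervals determines a smaller weave.

\begin{proposition}\label{prop:no_weave}
For every $k$ there is $m$ such that no factorizable graph $G$ with $\omega(G)\leq k$ contains a weave of order $m$.
\end{proposition}
\begin{proof}
Put $p=\ell(k)$, and consider a weave of very large order. For $s<s'<t<t'$, choose a factor $g(s,s',t,t')$ of the pair $(a_{s't'},b_{st})$. Color each quintuple $s<s'<r<t<t'$ according to whether this factor lies before $I_r$, in $I_r$, or after $I_r$. By Ramsey's theorem, we may pass to a weave of order $3p$ in which all quintuples have the same color. Since $3p\geq6$, some factor is compared with two different intervals, so this color is not ``in''. Reversing the order if necessary, we assume that it is ``after''.

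For $1\leq i\leq p$, let $a_ib_i$ be the edge of the weave joining $I_i$ to $I_{p+2i}$. For $0\leq i\leq p$, let $t_i$ be the last vertex in $I_{p+2i}$. If $i<l$, then $g(i,l,p+2i,p+2l)$ lies in $Q(b_i)\cap S(a_l)$. It lies after $I_{p+2i-1}$ and is at most $b_i$, so it belongs to $(t_{i-1},t_i]$. We have found a staircase of length $\ell(k)$ in the vertex set of $G$, contrary to Lemma~\ref{lem:staircase}.
\end{proof}

\section{Large Chromatic Number Forces Weaves}\label{sec:coloring}

\subsection{Cuts}

Our first lemma holds for all ordered graphs. Its proof is a layering argument in the tradition of \cite{gyarfas}, and it is close to the delayed decompositions used in \cite{interval-minors}.

\begin{lemma}\label{lem:cut}
Let $c\geq1$, and let $H$ be an ordered graph with $\chi(H)\geq(5c)^4+2$. After possibly reversing the order, there are a subgraph $H'$ with $\chi(H')\geq c$ and an integer $t$ with the following properties. All vertices of $H'$ are at most $t$, and the span of every edge of $H'$ contains an edge of $H$ and, after this edge, a vertex of $H$ with a neighbor in $H$ larger than $t$.
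\end{lemma}
\begin{proof}
We may assume that $H$ is connected. We build a rooted tree whose nodes are sets of consecutive vertices of $H$. The root consists of all vertices except the last one. A vertex of a node $I$ is \emph{exposed} in $I$ if it has a neighbor outside $I$. By connectivity, every node has an exposed vertex. The children of $I$ are the maximal nonempty runs of consecutive vertices of $I$ which are not exposed in $I$.

Assign each edge inside the root to the smallest node containing both of its ends. Its span then contains a vertex exposed in this node. Suppose that two edges with a common end $v$ are assigned to different nodes $I\supsetneq I'$, and let $C$ be the child of $I$ containing $v$. The first edge leaves $C$, so $v$ is exposed in $C$, and hence $I'=C$. It follows that edges assigned to different nodes of even depth have no common end. The same holds for odd depth.

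Split the edges assigned to a node $I$ into two classes: those whose span contains a vertex with a neighbor after $I$, and the others. The span of an edge in the second class contains a vertex with a neighbor before $I$. If all classes were $5c$-colorable, then we would have $\chi(H)\leq(5c)^4+1$. So some class $H''$, belonging to a node $I$, has $\chi(H'')>5c$. After possibly reversing the order, the span of each of its edges contains a vertex with a neighbor larger than $t=\max I$.

Let $H'$ consist of the edges of $H''$ whose span contains two edges of $H''$, one before the other. It remains to show that the other edges of $H''$ form a $5$-colorable graph. Let $z_1$ be the smallest right end of an edge of $H''$, and let $z_{i+1}$ be the smallest right end of an edge of $H''$ lying after $z_i$, as long as there is one. Every span of an edge of $H''$ contains some $z_i$, and an edge whose span contains three of them belongs to $H'$. Number the points $z_i$ and the open intervals into which they cut the line consecutively. The ends of an edge of $H''$ outside $H'$ have numbers differing by $1$, $2$, $3$ or $4$. So these numbers modulo $5$ give the desired coloring.
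\end{proof}

\subsection{Sections}

We prove Theorem~\ref{thm:graphs} by induction on $k$, starting with $f(0)=0$. For the rest of this section we fix $k\geq1$ and assume that $f(k-1)$ exists. We take $m$ from Proposition~\ref{prop:no_weave}, and put
\[
	h=m^2f(k-1)+5.
\]
The letter $G$ denotes a factorizable graph with $\omega(G)\leq k$. The words ``neighbor'' and ``adjacent'' refer to $G$, even for vertices of a subgraph.

Let $H'\subseteq H$ be nonempty subgraphs of $G$, and let $T$ be the set of vertices of $H$ lying after all vertices of $H'$. We call $H'$ a \defn{right section} of $H$ if the following conditions hold.
\begin{enumerate}[(S1)]
	\item $\chi(H[T])\geq h$.
	\item Let $I$ be an interval with $\chi(H'[I])\geq h$, and let $F$ be a set of at most $m^2$ vertices of $H'$ lying after $I$. Then some vertex of $G$ in $I$ has a neighbor in $T$ and no neighbor in $F$.
\end{enumerate}
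A \defn{left section} is defined by reversing the order, and a \defn{section} is a left or right section. Both conditions persist when $H$ is enlarged or $H'$ is replaced by a nonempty subgraph.

\begin{lemma}\label{lem:weave}
Suppose that $G=H_0\supseteq H_1\supseteq\cdots\supseteq H_{2m}$, where each graph is a section of its predecessor and $\chi(H_{2m})\geq h$. Then $G$ contains a weave of order $m$.
\end{lemma}
\begin{proof}
By symmetry, we may assume that at least $m$ of the steps are right sections. We thus obtain subgraphs $D_1\subseteq\cdots\subseteq D_m$ such that $\chi(D_1)\geq h$ and each $D_{t-1}$ is a right section of $D_t$. Let $v_t$ be the last vertex of $D_t$. Put $I_1=(-\infty,v_1]$ and $I_t=(v_{t-1},v_t]$ for $t\geq2$. By (S1), we have $\chi(D_{t-1}[I_s])\geq h$ whenever $s<t$.

We choose the edges $a_{st}b_{st}$ in order of increasing $t$, with $b_{st}$ a vertex of $D_t$. Given $s<t$, let $F$ consist of the previously chosen right ends in $I_{s+1}\cup\cdots\cup I_{t-1}$. These are at most $m^2$ vertices of $D_{t-1}$. By (S2), some $a_{st}\in I_s$ has no neighbor in $F$, and is adjacent to a vertex $b_{st}$ of $D_t$ in $I_t$. These edges form a weave.
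\end{proof}

We call $G$ \defn{$c_0$-narrow} if, for every integer $t$, each of the sets
\[
	\{v\leq t\mid v\text{ has a neighbor}>t\}\qquad\text{and}\qquad\{v>t\mid v\text{ has a neighbor}\leq t\}
\]
induces a $c_0$-colorable graph. The main step is to find sections in narrow graphs.

\begin{lemma}\label{lem:narrow}
For all $c_0,c\geq1$ there is $c'$ such that, if $G$ is $c_0$-narrow, then every subgraph $H$ of $G$ with $\chi(H)\geq c'$ has a section $H'$ with $\chi(H')\geq c$.
\end{lemma}
\begin{proof}
Put $r=2k+1$. We construct subgraphs
\[
	H=H_0\supseteq H_1'\supseteq H_1\supseteq\cdots\supseteq H_r'\supseteq H_r.
\]
Given $H_{s-1}$, we obtain $H_s'$ and $t_s$ from Lemma~\ref{lem:cut}. Step $s$ is a \emph{right step} if the order was not reversed, and a \emph{left step} otherwise. For a right step $s$, put
\[
	P_s=\{y\leq t_s\mid y\text{ is adjacent to a vertex of $H$ larger than }t_s\},
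\]
where $y$ ranges over all vertices of $G$. For a vertex $v\leq t_s$, let $q_s(v)$ be the largest $y\in P_s$ with $y\leq v$ and $y\not\sim v$, or $-\infty$ if there is none. For $s'\geq s$, call a vertex $v$ of $H_{s'}'$ \emph{$(s,s')$-tight} if some edge of $H_{s'}'$ lies strictly between $q_s(v)$ and $v$. For a left step $s$, we make the same definitions in the reversed order.

Split the vertices of $H_{s'}'$ into $2^{s'}$ classes, according to the set of $s\leq s'$ for which they are $(s,s')$-tight. Let $H_{s'}$ be the subgraph of $H_{s'}'$ induced by a class of largest chromatic number. This completes the construction. We choose $c'$ so large that all steps are possible and $\chi(H_r)\geq c_0(c+h)$.

\medskip

\underline{Claim}: For some $s$, no vertex of $H_r$ is $(s,r)$-tight.

Suppose otherwise. Then the vertices of $H_r$ are $(s,r)$-tight for all $s$. Since $H_r'\subseteq H_{s'}'$, they are $(s,s')$-tight for all $s\leq s'$. By the choice of the classes, every vertex of $H_{s'}$ is $(s,s')$-tight for all $s\leq s'$. By symmetry, we may assume that there are $k+1$ right steps $s_0<\cdots<s_k$.

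We choose edges $e_i$ of $H_{s_i}'$ and vertices $y_i$ for $i=k,k-1,\ldots,0$, starting from an arbitrary edge $e_k$. By Lemma~\ref{lem:cut}, the span of $e_i$ contains an edge of $H_{s_i-1}$, followed by a vertex $y_i$ of $H_{s_i-1}$ which belongs to $P_{s_i}$. If $i>0$, then $H_{s_i-1}\subseteq H_{s_{i-1}}$, and we let $e_{i-1}$ be an edge of $H_{s_{i-1}}'$ before $y_i$ whose left end is as large as possible. The span of $e_{i-1}$ is then contained in that of $e_i$.

Let $l<i$. The vertex $y_i$ is $(s_l,s_{i-1})$-tight, so $e_{i-1}$ lies strictly between $q_{s_l}(y_i)$ and $y_i$. Thus $y_i$ is adjacent to every vertex of $P_{s_l}$ in the span of $e_{i-1}$, and $y_l$ is such a vertex. Hence $y_0,\ldots,y_k$ form a clique of size $k+1$. This contradiction proves the claim.

\medskip

Fix $s$ as in the claim, and assume by symmetry that it is a right step. Write $P=P_s$ and $q=q_s$. If $v$ is a vertex of $H_r$ with $q(v)\neq-\infty$, then
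\begin{equation}\label{eq:onto}
	v\onto q(v).
\end{equation}
Indeed, let $g$ be a factor of $(q(v),v)$. Since $g\into q(v)$ and $g\leq v\leq t_s$, we have $g\in P$. Moreover $g\not\sim v$ and $g\geq q(v)$, so $g=q(v)$.

Since $G$ is $c_0$-narrow, we can color $G[P]$ properly with $c_0$ colors. Give each vertex $v$ of $H_r$ the color of $q(v)$, using an arbitrary color if $q(v)=-\infty$. Some color class induces a subgraph of $H_r$ of chromatic number at least $c+h$. Let $H'$ be the subgraph of $H_r$ induced by an initial segment of this class, chosen so that $\chi(H')=c$. The rest of the class shows that (S1) holds.

To check (S2), let $I$ and $F$ be given. Since $\chi(H'[I])\geq5$, there is a vertex $u$ of $H'[I]$ such that $H'[I]$ has an edge before $u$ and an edge after $u$. As $u$ is not $(s,r)$-tight, the vertex $y=q(u)$ is at least the left end of the first edge. Thus $y\in I\cap P$, and $y$ has a neighbor in $H$ after all vertices of $H'$.

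Now let $v\in F$. The second edge lies before $v$, and $v$ is not $(s,r)$-tight, so $q(v)>u\geq y$. The vertices $y$ and $q(v)$ have the same color, so they are non-adjacent. By \eqref{eq:onto}, we get $y\not\sim v$.
\end{proof}

\begin{proposition}\label{prop:sections}
For every $M\geq0$ there is $c(M)$ such that every factorizable graph $G$ with $\omega(G)\leq k$ and $\chi(G)\geq c(M)$ has subgraphs $G=H_0\supseteq\cdots\supseteq H_M$, each a section of its predecessor, with $\chi(H_M)\geq h$.
\end{proposition}
\begin{proof}
We use induction on $M$, with $c(0)=h$. Let $M\geq1$ and put $c_0=c(M-1)+h$. If $G$ is $c_0$-narrow and $c(M)$ is large enough, then we apply Lemma~\ref{lem:narrow} $M$ times.

Otherwise, we may assume by symmetry that for some $t$ the set $P$ of vertices $v\leq t$ with a neighbor larger than $t$ satisfies $\chi(G[P])>c_0$. Let $P'$ be an initial segment of $P$ with $\chi(G[P'])=c(M-1)$. If $d\in P$, $g\into d$ and $g\leq t$, then $g\in P$. So $P'$ is closed, and $G[P']$ is factorizable.

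We check that $G[P']$ is a right section of $G$. Condition (S1) holds because $\chi(G[P\setminus P'])\geq h$. Let $I$ and $F$ be as in (S2). For $v\in F$, the set $N^-(v)$ induces a factorizable graph of clique number at most $k-1$, which is $f(k-1)$-colorable. Since $h>m^2f(k-1)$, some vertex of $P'\cap I$ lies in none of these sets. It has a neighbor larger than $t$, as required.

We now apply the induction hypothesis to $G[P']$. Since this subgraph is induced, sections formed inside it are also sections in $G$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorems~\ref{thm:graphs} and~\ref{thm:main}]
Let $G$ be factorizable with $\omega(G)\leq k$. If $\chi(G)\geq c(2m)$, then Proposition~\ref{prop:sections} and Lemma~\ref{lem:weave} give a weave of order $m$, contrary to Proposition~\ref{prop:no_weave}. So we may take $f(k)=c(2m)$. This completes the induction and proves Theorem~\ref{thm:graphs}.

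The inequalities in Theorem~\ref{thm:main} follow from Proposition~\ref{prop:dictionary}. In a Hasse-regular lattice of degree $k$, the top element has $k$ lower covers and no element has more.
\end{proof}

\section{Lattices of Large Dimension}\label{sec:sharp}

\subsection{Without Extremality}

We use J.~P.~Burling's theorem~\cite{burling}: there are finite families of axis-parallel boxes in $\mathbb{R}^3$ whose intersection graphs are triangle-free and have arbitrarily large chromatic number.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\Bcal$ be such a family. Keeping only the coordinates of corners, we view its members as intervals in a product $\mathbf{D}$ of three finite chains. For $p\in\mathbf{D}$, let $\Bcal_p$ be the set of boxes containing $p$, so that $|\Bcal_p|\leq2$. Let $\Lat$ consist of the pairs $(p,A)$ with $A\subseteq\Bcal_p$, where
\[
	(p,A)\leq(p',A')\quad\text{if and only if}\quad p\leq p'\text{ and }A\cap\Bcal_{p'}\subseteq A'.
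\]
We build $\Lat$ from $\mathbf{D}$ by adding the boxes one at a time. At each stage, the projection to $\mathbf{D}$ is a surjective lattice homomorphism. So the preimage of the next box is an interval, and adding the box doubles this interval. Hence $\Lat$ is constructable by interval doublings.

Every element strictly below $(p,A)$ is weakly below one of the elements
\[
	\bigl(p,A\setminus\{B\}\bigr)\qquad\text{or}\qquad\bigl(p',\Bcal_{p'}\setminus(\Bcal_p\setminus A)\bigr),
\]
where $B\in A$ and $p'$ is a lower cover of $p$. There are at most $2+3$ such elements, and they are strictly below $(p,A)$. So $(p,A)$ has at most five lower covers.

For $B=[p,p']\in\Bcal$, put $x_B=(p,\{B\})$ and $y_B=(p',\Bcal_{p'}\setminus\{B\})$. Then $x_B\not\leq y_B$, while $x_B\leq y_{B'}$ for distinct intersecting boxes $B$ and $B'$. Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\subsection{Without Semidistributivity}

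The \defn{shift graph} has the pairs $(i,j)$ with $1\leq i<j\leq n$ as its vertices, and $(i,j)$ is adjacent to $(j,l)$. Its chromatic number is at least $\log_2n$; see \cite{erdos-hajnal}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $G$ be the shift graph, with its vertices numbered $1,\ldots,N$ lexicographically. By Proposition~\ref{prop:converse}, the lattice $\Lat(G)$ is extremal and has dimension at least $\log_2n$. The sets $N^+(d)$ are intervals, and any two of them are equal or disjoint. It follows that the elements of $\Lat(G)$ other than $[1,N]$ are exactly the sets
\[
	X(d,T)=[1,d)\cup T,\qquad\text{where $T$ is an initial segment of $N^+(d)$}.
\]
Indeed, these sets include the $M_d$, they are closed under intersection, and each is the intersection of $M_d$ with an initial segment of $[1,N]$.

Let $X\in\Lat(G)$ be nonempty, with largest vertex $b$. Then $X\setminus\{b\}=X\cap[1,b)$ belongs to $\Lat(G)$. Any element strictly below $X$ which contains $b$ has the form $X(d,T)$ with $\max T=b$. This determines $T$, so these elements form a chain. Hence $X$ has at most two lower covers.

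It remains to show that every initial segment $X=[1,t]$ is left modular. Let $Y\subsetneq Z$ satisfy $X\cap Y=X\cap Z$. If $X\subseteq Y$, then $X\vee Y=Y\neq Z=X\vee Z$. Otherwise $Y$ and $Z$ have the same smallest missing vertex $d\leq t$, so $Y=X(d,T)$ and $Z=X(d,T')$ with $T\subsetneq T'$. The vertex $b=\max T'$ is not in $Y$, so $b>t$. Then $X\vee Y\subseteq[1,b)$, whereas $b\in X\vee Z$.
\end{proof}

\subsection{Growth of the Bound}

An \defn{interval filament} is the graph of a continuous nonnegative function on a closed real interval which vanishes at both endpoints. An \defn{interval filament graph} is the intersection graph of finitely many filaments. Taking semicircles shows that circle graphs are of this kind.

\begin{lemma}\label{lem:filament}
An interval filament graph, ordered by left endpoints, is factorizable.
\end{lemma}
\begin{proof}
Let $d<b$ be disjoint filaments. If $b$ starts after $d$ ends, then no filament after $b$ meets $d$, so $b\into d$. Otherwise $b$ lies strictly under $d$. A filament $a<d$ which meets $b$ is then weakly above $d$ at the left endpoint of $d$, and under $d$ at a later point. So it meets $d$, and $b\onto d$. Thus $b$ or $d$ is a factor of $(d,b)$.
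\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
There is a triangle-free circle graph with chromatic number $5$~\cite{ageev}. For every $k\geq1$, there is an interval filament graph with clique number $k$ and chromatic number $\binom{k+1}{2}$~\cite{krawczyk-walczak}. By Lemma~\ref{lem:filament} and Propositions~\ref{prop:dictionary} and~\ref{prop:converse}, these numbers are the breadth and the dimension of a semidistributive extremal lattice.
\end{proof}

The gap between our upper and lower bounds is wide.

\begin{question}
Can the function $f$ in Theorem~\ref{thm:main} be taken to be a polynomial?
\end{question}

Our lower bounds do not address Hasse-regular lattices. For these, Theorem~\ref{thm:main} gives boundedness, but we have not decided the exact form of Segovia's question in the extremal case.

\begin{question}
Does every semidistributive extremal lattice which is Hasse-regular of degree $k$ have dimension exactly $k$?
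\end{question}

\begin{thebibliography}{99}

\bibitem{ageev}
A.~A. Ageev, \emph{A triangle-free circle graph with chromatic number 5}, Discrete Math. \textbf{152} (1996), 295--298.

\bibitem{barnard}
E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019), Paper No.~1.24.

\bibitem{planarity}
H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter, \emph{Planarity and dimension I}, preprint (2025).

\bibitem{interval-minors}
R.~Bourneuf, J.~Cocquet, C.~Tang, and S.~Thomass\'e, \emph{A polynomial-time approximation algorithm for complete interval minors} (2025), arXiv:2505.05997.

\bibitem{burling}
J.~P. Burling, \emph{On coloring problems of families of polytopes}, Ph.D. thesis, University of Colorado, 1965.

\bibitem{day}
A.~Day, \emph{Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math. \textbf{31} (1979), 69--78.

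\bibitem{dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem{erdos-hajnal}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, pp.~83--98.

\bibitem{felsner-trotter}
S.~Felsner and W.~T. Trotter, \emph{Dimension, graph and hypergraph coloring}, Order \textbf{17} (2000), 167--177.

\bibitem{free}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation, \emph{Free lattices}, Mathematical Surveys and Monographs, vol.~42, American Mathematical Society, 1995.

\bibitem{gyarfas}
A.~Gy\'arf\'as, \emph{On the chromatic number of multiple interval graphs and overlap graphs}, Discrete Math. \textbf{55} (1985), 161--166.

\bibitem{cliquewidth}
G.~Joret, P.~Micek, M.~Pilipczuk, and B.~Walczak, \emph{Cliquewidth and dimension} (2023), arXiv:2308.11950.

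\bibitem{krawczyk-walczak}
T.~Krawczyk and B.~Walczak, \emph{On-line approach to off-line coloring problems on graphs with geometric representations}, Combinatorica \textbf{37} (2017), 1139--1179.

\bibitem{liu-sagan}
S.-C. Liu and B.~E. Sagan, \emph{Left-modular elements of lattices}, J. Combin. Theory Ser. A \textbf{91} (2000), 369--385.

\bibitem{markowsky}
G.~Markowsky, \emph{Primes, irreducibles and extremal lattices}, Order \textbf{9} (1992), 265--290.

\bibitem{bubble}
T.~McConville and H.~M\"uhle, \emph{Bubble lattices I: Structure} (2022), arXiv:2202.02874.

\bibitem{poliakova}
D.~Poliakova, \emph{Order dimension beyond rank for simplicial hyperplane arrangements} (2026), arXiv:2608.14092.

\bibitem{reading}
N.~Reading, \emph{The order dimension of the poset of regions in a hyperplane arrangement}, J. Combin. Theory Ser. A \textbf{104} (2003), 265--285.

\bibitem{rst}
N.~Reading, D.~E. Speyer, and H.~Thomas, \emph{The fundamental theorem of finite semidistributive lattices}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~59.

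\bibitem{segovia}
A.~Segovia, \emph{Extremality in semidistributive lattices} (2025), arXiv:2511.18540.

\bibitem{thomas-williams}
H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1149--1178.

\bibitem{tomon}
I.~Tomon, \emph{Geometric triangle-free graphs of large chromatic number} (2026), arXiv:2610.03517.

\end{thebibliography}

\end{document}
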